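\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\D{\mathcal{D}}
\def\HH{\mathcal{H}}
\def\A{\mathcal{A}}
\def\eps{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Entire solutions with arbitrarily many parameters]{Entire solutions with arbitrarily many free parameters for an elliptic system modelling phase separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the positive entire solutions of
\[
\Delta u=uv^2,\qquad \Delta v=vu^2\qquad\text{in $\R^N$}
\]
with a given polynomial growth rate cannot, in general, be described by finitely many parameters. For every large integer $d$ there is a planar solution of growth rate $d$ with the following property. Among the solutions in $\R^4$ which converge to it away from a fixed $2$-plane, one can prescribe arbitrary small values of $u-v$ at any finite set of points of a line. In $\R^3$ there is a continuum of solutions with these asymptotics. This rules out a finite-dimensional answer, for $N\ge4$, to the classification problem of Berestycki, Terracini, Wang and Wei. The proof combines an instability of the planar solution, a Hardy inequality for equivariant perturbations, and a conservation law.
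\end{abstract}

\maketitle

\section{Introduction}

The system
\begin{equation}\label{sys}
\begin{cases}
\Delta u=uv^2,\quad \Delta v=vu^2\\
u,v>0
\end{cases}\qquad\text{in $\R^N$}
\end{equation}
describes the interface between two strongly repelling Bose--Einstein condensates, see \cite{BLWZ,BTWW,SZ3}. A solution with algebraic growth has an integer \emph{growth rate} $d\ge1$, and its blow-down limits are pairs $(h^+,h^-)$ with $h$ a homogeneous harmonic polynomial of degree $d$. Berestycki, Terracini, Wang and Wei asked for the classification of all solutions with a given growth rate \cite[Open problem 3]{BTWW}. For $d=1$ the answer is due to K.~Wang \cite{Wa1,Wa2}: in every dimension there is one solution, up to rigid motions and scaling. Harmonic polynomials of degree at most $d$ form a finite-dimensional space, so one may expect a finite-dimensional answer for every $d$. In this paper we prove that this expectation is false.

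To state the results we fix some notation. Points of $\R^4$ are written $(x,t,z)$, with $x=re^{i\theta}\in\R^2$ and $t,z\in\R$, and $\jx:=(1+r^2)^{1/2}$. Given an integer $d\ge2$, let $h(x):=r^d\cos d\theta$. We denote by $\D$ the set of pairs $\Phi=(\phi,\psi)$ of functions on $\R^2$ which are even and $2\pi/d$-periodic in $\theta$, and we set
\[
(J\Phi)(r,\theta):=(\psi,\phi)(r,\theta+\pi/d),\qquad \D_\pm:=\{\Phi\in\D:\ J\Phi=\pm\Phi\}.
\]
Thus $\D=\D_+\oplus\D_-$. Throughout, $(U,V)\in\D_+$ is the planar solution of \eqref{sys} given by Lemma \ref{lem:planar}. It has growth rate $d$, its blow-down is a multiple of $(h^+,h^-)$, and $U(0)=V(0)$.

\begin{theorem}\label{thm:main}
There exists $d_0$ such that the following holds for every integer $d\ge d_0$. Given $n\ge1$ and distinct real numbers $t_1,\dots,t_n$, there exist $\delta,C>0$ such that for every $b\in\R^n$ with $|b|<\delta$ system \eqref{sys} has a solution $(u,v)$ in $\R^4$ with the following properties:
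\begin{itemize}
\item $(u-v)(0,t_i,0)=b_i$ for $i=1,\dots,n$;
\item for all $(x,t,z)\in\R^4$,
\begin{equation}\label{asympt}
|u(x,t,z)-U(x)|+|v(x,t,z)-V(x)|\le C|b|\,\jx^{-d/4}.
\end{equation}
\end{itemize}
\end{theorem}

All these solutions have growth rate $d$ and the same blow-down. By \eqref{asympt} they cannot be told apart by lower order polynomial terms either: the difference of any two of them is bounded, and tends to zero away from the plane $\{x=0\}$.

Let us call a family of solutions $(u_p,v_p)$, with $p$ in an open subset of $\R^k$, a \emph{$k$-parameter family} if it is locally Lipschitz jointly in $p$ and in the space variable.

\begin{corollary}\label{cor}
Let $N\ge4$, $d\ge d_0$ and $k\ge1$. The solutions of \eqref{sys} with growth rate $d$ are not exhausted by countably many $k$-parameter families, even up to rigid motions, scalings and exchange of the components.
\end{corollary}

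In dimension three the asymptotic behaviour already fails to determine the solution.

\begin{theorem}\label{thm:three}
Let $d\ge d_0$. For every small $\eps>0$ there is a solution $(u,v)$ of \eqref{sys} in $\R^3$, periodic in $t$, such that
\[
(u-v)(0,t)=\eps\cos(\omega_\eps t)+O(\eps^2),\qquad |u-U|+|v-V|\le C\eps\,\jx^{-d/4},
\]
where $\omega_\eps$ has a positive limit as $\eps\to0$. Different values of $\eps$ give different solutions.
\end{theorem}

The source of this flexibility is the following. When $d$ is large the two phases of $(U,V)$ are almost equal on a disc around the origin, and this mixed state is unstable. Hence the second variation
\[
Q(\Phi):=\int_{\R^2}|\nabla\Phi|^2+V^2\phi^2+U^2\psi^2+4UV\phi\psi
\]
has a negative eigenvalue $-\kappa^2$ in $\D_-$. To first order, the amplitude of the corresponding mode solves the Helmholtz equation $\pa_t^2c+\pa_z^2c+\kappa^2c=0$, whose bounded solutions form an infinite-dimensional space.

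Passing to the nonlinear problem meets two obstacles. The linearized operator has no spectral gap at zero, and the coefficients of the nonlinear terms grow polynomially, even along the interface. Both are overcome by the next inequality, in which the size of the constant is essential.

\begin{proposition}\label{prop:hardy}
Let $d\ge2$ and $0<\alpha<d$. There exist $\Lambda,C>0$ such that every $\Phi\in\D_+\cap C_c^\infty$ satisfies
\begin{equation}\label{hardy}
\alpha^2\int_{\R^2}\frac{|\Phi|^2}{\Lambda^2+r^2}\le Q(\Phi),\qquad
\int_{\R^2}|\nabla\Phi|^2+V^2\phi^2+U^2\psi^2\le C\,Q(\Phi).
\end{equation}
\end{proposition}

We now place these results among the earlier ones. Linear growth is the lowest possible for \eqref{sys} \cite{NTTV}. The one-dimensional solution was studied in \cite{BLWZ} and shown to be unique in \cite{BTWW}. Rigidity theorems forcing one-dimensional symmetry were proved in \cite{BLWZ,BTWW,FS,ST,Wa1,Wa2}.

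As for existence, planar solutions of every integer growth rate were constructed in \cite{BTWW}. Soave and Zilio \cite{SZ2} then obtained genuinely $N$-dimensional solutions, one for each admissible symmetry. These two papers are the starting point of the present one, and $(U,V)$ is produced by their method. For the related system $\Delta u=uv=\Delta v$ the difference $u-v$ is exactly harmonic, and each harmonic polynomial gives a solution \cite{CTV}.

Solutions of \eqref{sys} with algebraic growth appear as blow-up profiles at singular points of the limiting free boundary. It was remarked in \cite{SZ3} that their classification seems out of reach, and Corollary \ref{cor} gives a precise reason.

Our construction borrows two ideas from other equations. The bifurcation of solutions which are periodic in a new variable from an unstable solution goes back to Dancer \cite{Da}. The treatment of an unbounded variable as the time of a reduced Hamiltonian system is due to Kirchg\"assner \cite{Ki} and Mielke \cite{Mi}; see also Pol\'a\v{c}ik and Valdebenito \cite{PV}. The centre manifold theorems used in those works require a spectral gap, and our reduced equation is instead nonlocal.

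Some cases are left open. The threshold $d_0$ comes from a compactness argument and is not explicit, and we prove nothing for small $d$. We do not decide whether the set of solutions with a given growth rate is finite-dimensional for $N=2$ or $N=3$.

\medskip

\textbf{Structure of the paper:} Section \ref{sec:prel} recalls known facts, constructs $(U,V)$ and proves its instability for large $d$. Section \ref{sec:hardy} contains the proof of Proposition \ref{prop:hardy} and the remaining estimates on $Q$. Theorems \ref{thm:main} and \ref{thm:three} and Corollary \ref{cor} are proved in Section \ref{sec:main}.

\section{Preliminaries and the planar solution}\label{sec:prel}

The system is invariant under the scaling $(u,v)\mapsto\lambda(u,v)(\lambda\,\cdot)$. For a solution in a disc $B_R\subset\R^2$ and $0<r<R$, let
\[
H(r):=\int_0^{2\pi}(u^2+v^2)(r,\theta)\,d\theta,\qquad
\mathcal N(r):=\frac1{H(r)}\int_{B_r}|\nabla u|^2+|\nabla v|^2+u^2v^2 .
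\]
The divergence theorem gives $0\le rH'\le4\mathcal NH$. We use three known results.
\begin{itemize}
\item[(A)] \cite[Propositions 5.2 and 5.3]{BTWW}. The frequency $\mathcal N$ is non-decreasing. If $\mathcal N\le d$, then $H(r_2)\le e^d(r_2/r_1)^{2d}H(r_1)$ for $r_1\le r_2$.
\item[(B)] \cite[Theorem 1.4]{BTWW}. If the solution is entire and $d':=\mathcal N(+\infty)$ is finite, then $d'$ is a positive integer. As $R\to\infty$, up to subsequences, $H(R)^{-1/2}(u,v)(R\,\cdot)$ converges locally uniformly to $(\Psi^+,\Psi^-)$, with $\Psi$ a homogeneous harmonic polynomial of degree $d'$.
\item[(C)] \cite{SZ1} and \cite[Theorem 1.1]{SZ3}. Positive solutions of $\Delta u=\beta uv^2$, $\Delta v=\beta vu^2$ which are uniformly bounded in a planar domain satisfy $|\nabla u|+|\nabla v|+\beta u^2v^2\le C$ on compact subsets, with $C$ independent of $\beta$.
\end{itemize}
The analogue of (B) holds in any dimension, and $d'$ is the growth rate; see also \cite{ST}.

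\subsection{Construction and asymptotics}

The next lemma follows \cite{BTWW}, with the normalization used in \cite{SZ2}. We include the proof because we need the angular monotonicity.

\begin{lemma}\label{lem:planar}
For every integer $d\ge2$ there is a solution $(U,V)\in\D_+$ of \eqref{sys} in $\R^2$ such that $U(0)=V(0)=1$, $\mathcal N\le d$, and
\begin{equation}\label{mono}
\pa_\theta U<0<\pa_\theta V\qquad\text{for } r>0,\ 0<\theta<\pi/d .
\end{equation}
Moreover $H(R)^{-1/2}(U,V)(R\,\cdot)\to\pi^{-1/2}(h^+,h^-)$ locally uniformly as $R\to\infty$.
\end{lemma}

\begin{proof}
For $R>1$, minimize $\int_{B_R}|\nabla u|^2+|\nabla v|^2+u^2v^2$ among the pairs in $\D_+$ with boundary values $(h^+,h^-)$. We may take the minimizer nonnegative.

On each circle replace $u$ by its symmetric decreasing rearrangement on $(-\pi/d,\pi/d)$, extended periodically, and $v$ by its symmetric increasing rearrangement. In the conformal variable $x^d$ this is circular symmetrization, so it does not increase the Dirichlet integrals \cite{Ka}. It does not increase $\int u^2v^2$, by the Hardy--Littlewood inequality, and it preserves $\D_+$ and the boundary values. So there is a minimizer satisfying \eqref{mono} with weak inequalities. By symmetric criticality it solves the system. Comparing its energy with that of $(h^+,h^-)$ and using (A), we get $\mathcal N\le d$.

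Choose $\lambda\in(0,R)$ with $\lambda^2H(\lambda)=1$ and rescale by $\lambda$. The new solution is defined in $B_{R/\lambda}$ and has $H(1)=1$, so $H(r)\le e^dr^{2d}$ for $r\ge1$. Taking $r=R/\lambda$ gives $\pi\lambda^{2d+2}\le e^d$, hence $R/\lambda\to\infty$. By subharmonicity and elliptic estimates, a subsequence converges in $C^2_\loc$ to a nontrivial entire solution $(U,V)\in\D_+$ with $\mathcal N\le d$. Both components are positive, by symmetry and the strong maximum principle. A further scaling gives $U(0)=V(0)=1$.

In $\{0<\theta<\pi/d\}$ the pair $(-\pa_\theta U,\pa_\theta V)$ is a nonnegative solution of a fully coupled cooperative system. So it is either positive or identically zero. In the second case $U=V$, which is impossible because $\Delta U=U^3$ has no positive entire solution \cite{Ke}.

Finally, any polynomial $\Psi$ in (B) has degree at most $d$, is even in $\theta$, changes sign under rotation by $\pi/d$, and is nonnegative on $\{\theta=0\}$. Hence $\Psi=\pi^{-1/2}h$.
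\end{proof}

We write
\[
s:=U+V,\qquad w:=U-V,\qquad q:=UV,\qquad\text{so that}\quad\Delta s=qs,\quad\Delta w=-qw .
\]
By \eqref{mono}, $w>0$ in the sector $S:=\{|\theta|<\pi/2d\}$, and $w=0$ on $\pa S$. The functions $s$, $|w|$ and $q$ are $\pi/d$-periodic in $\theta$. Let
\[
\nu:=r\Big(\frac{\pi}{2d}-|\theta|\Big)\ \text{ in $S$},\qquad \mu(r):=\Big(\frac{H(r)^{1/2}}r\Big)^{1/2},\qquad g(x):=\jx^{(d-1)/2}.
\]
Thus $\nu$ is the distance from $\pa S$ along circles, and $1/\mu$ will be the width of the interface. By (A), for $r\ge1$ we have $\mu\le Cg$, $r\mu\ge c\sqrt r$ and $\mu(2r)\asymp\mu(r)$. Except in Lemma \ref{lem:unstable}, constants may depend on $d$.

\begin{lemma}\label{lem:layer}
In $S$, for large $r$,
\begin{equation}\label{layer}
w\asymp\mu^2\nu,\qquad s\asymp\mu^2(\nu+1/\mu),\qquad q\le C\mu^2e^{-c\mu^2\nu^2}.
\end{equation}
For every $\eta>0$, both $r\pa_rw/w$ and $r\pa_rs/s$ tend to $d$ as $r\to\infty$, uniformly in $\{\nu\ge\eta r\}$. Moreover $q\le Cg^2$ and $s\le C\jx^d$ in $\R^2$.
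\end{lemma}

\begin{proof}
The pair $H(R)^{-1/2}(U,V)(R\,\cdot)$ solves the system in (C) with $\beta=R^2H(R)$. Scaling back, we find $|\nabla U|+|\nabla V|+q\le C\mu^2$. In particular $V\le C\mu$ in $S$, and $U=V\le C\mu$ on $\pa S$. The upper bounds for $w$ and $s$ follow, as do the last two assertions.

The function $H(R)^{-1/2}w(R\,\cdot)$ is nonnegative and superharmonic in $S\cap\{1/2<r<2\}$. For large $R$ it is bounded below by a positive constant on a fixed small disc centred at $(1,0)$. Comparison with the harmonic measure of this disc and Hopf's lemma give $w\ge c\mu^2\nu$. The lower bound for $s$ follows from $s\ge w$ where $\nu\ge1/\mu$. Where $\nu\le1/\mu$ it follows from the Harnack inequality for $\Delta s=qs$ on discs of radius comparable to $1/\mu$.

Around a point with $\nu\ge1/\mu$ there is a disc of radius $c\nu$ in which $U\ge c\mu^2\nu$, hence $\Delta V\ge c\mu^4\nu^2V$. Comparison with the radial solution gives $V\le C\mu e^{-c\mu^2\nu^2}$ at the centre, and the bound on $q$ follows.

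In particular $r^2q\to0$ uniformly in $\{\nu\ge\eta r\}$. So the blow-downs of $w$ and $s$ converge to $\pi^{-1/2}h$ in $C^1_\loc(S)$, which gives the limit of the logarithmic derivatives.
\end{proof}

\subsection{Instability for large degree}

\begin{lemma}\label{lem:unstable}
There exists $d_0\ge14$ such that for every $d\ge d_0$ there is $\Phi\in\D_-\cap C_c^\infty$ with $Q(\Phi)<0$.
\end{lemma}

\begin{proof}
In this proof constants are independent of $d$. Let $\bar s(r)$ and $M(r)$ be the mean and the maximum of $s$ on $\pa B_r$. The function $s^2$ is subharmonic and $\pi/d$-periodic, so the mean value inequality on discs of radius $r/d$ gives $M(r)^2\le CH(r+r/d)$. Since $rH'\le4dH$, we have $H(r+r/d)\le e^4H(r)\le2\pi e^4M(r)\bar s(r)$. Therefore $M\le C\bar s$. Averaging $\Delta s=qs$ and using $q\le s^2/4$, we obtain
\begin{equation}\label{odeineq}
\bar s'\ge0,\qquad \bar s''\le C\bar s^{\,3},\qquad \bar s(0)=2,\quad\bar s'(0)=0 .
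\end{equation}

Let $Z$ be the radial solution of $\Delta Z=Z^3$ with $Z(0)=1$. It blows up at a finite radius $R_*$ \cite{Ke}. We claim that $U,V\to Z$ locally uniformly in $B_{R_*}$ as $d\to\infty$.

Let $R$ be the supremum of the radii $r<R_*$ for which $\bar s(r)$ stays bounded as $d\to\infty$. By \eqref{odeineq}, $R>0$. In $B_R$ the solutions are locally bounded, hence compact in $C^2_\loc$. By the symmetries, every limit is radial and has equal components, so it is $(Z,Z)$. Suppose that $R<R_*$. Then the limits of $\bar s(r)$ and $\bar s'(r)$ are bounded independently of $r<R$. By \eqref{odeineq}, $\bar s$ stays bounded up to $r+\delta$, with $\delta>0$ independent of $r<R$. This contradicts the definition of $R$ and proves the claim.

From $Z'\ge0$ and $Z''\le Z^3$ we get $Z'\le Z^2/\sqrt2$, and so $Z^2\ge2(R_*-r)^{-2}$. The best constant in the one-dimensional Hardy inequality is $1/4<2$. Hence there is a radial $\varphi\in C_c^\infty(B_{R_*})$ with $\int|\nabla\varphi|^2<\int Z^2\varphi^2$. The pair $(\varphi,-\varphi)$ belongs to $\D_-$, and
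\[
Q(\varphi,-\varphi)=\int2|\nabla\varphi|^2+(U^2+V^2-4UV)\varphi^2\ \longrightarrow\ 2\int|\nabla\varphi|^2-Z^2\varphi^2<0 .\qedhere
\]
\end{proof}

\section{A Hardy inequality for equivariant perturbations}\label{sec:hardy}

Perturbations in $\D_+$ do not move the interface. This makes them accessible to Picone's inequality, in the spirit of \cite{BO}.

\begin{proof}[Proof of Proposition \ref{prop:hardy}]
Let $\sigma:=\phi+\psi$ and $\tau:=\phi-\psi$. Then
\[
Q(\Phi)=\frac12\int(|\nabla\sigma|^2+q\sigma^2)+\frac12\int(|\nabla\tau|^2-q\tau^2)+\int(V\phi+U\psi)^2 .
\]
Since $\Phi\in\D_+$, we have $\tau=0$ on $\pa S$. We apply Picone's inequality to $\sigma$ in $\R^2$, with the positive solution $s$, and to $\tau$ in each sector, with the positive solution $|w|$. This gives
\begin{equation}\label{picone}
Q(\Phi)\ge d\,(I_s+I_w),\qquad I_s:=\int_Ss^2\Big|\nabla\frac\sigma s\Big|^2,\quad I_w:=\int_Sw^2\Big|\nabla\frac\tau w\Big|^2 .
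\end{equation}
Let $(f,\chi,\ell)$ be either $(s,\sigma,1/\mu)$ or $(w,\tau,0)$, and put $\zeta:=\chi/f$. By \eqref{layer}, $f\asymp\mu^2(\nu+\ell)$ for large $r$.

\smallskip
\noindent\textbf{Away from the interface.} Fix $0<\alpha'<d$ and $\eta>0$. By Lemma \ref{lem:layer} there is $R_0$ such that $r\pa_rf\ge\alpha'f$ in $\{\nu\ge\eta r,\ r\ge R_0\}$. On each ray of this set we integrate by parts. The boundary term at $R_0$ is nonpositive, so
\[
\alpha'\int_{R_0}^\infty f^2\zeta^2\frac{dr}r\le\int_{R_0}^\infty f\,\pa_rf\,\zeta^2\,dr\le\int_{R_0}^\infty f^2|\zeta||\pa_r\zeta|\,dr .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{bulk}
\alpha'^2\int_{\{\nu\ge\eta r,\ r\ge R_0\}}\frac{\chi^2}{r^2}\le I_f .
\end{equation}

\noindent\textbf{Near the interface.} On a half arc $0<\nu<L:=\pi r/2d$, with $r$ so large that $\ell\le L$, we have
\[
\int_0^L\zeta^2\,d\nu\le C\int_0^L(\nu+\ell)^2(\pa_\nu\zeta)^2\,d\nu+C\int_{L/2}^L\zeta^2\,d\nu .
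\]
To see this, multiply $\zeta$ by a cut-off function equal to $1$ on $(0,L/2)$ and vanishing at $L$, write $1=\pa_\nu(\nu+\ell)$, and integrate by parts. We multiply the inequality by $\mu^4$, integrate in $r$, and bound the last term by \eqref{bulk} with $\alpha'=1$ and $\eta=\pi/4d$. We obtain $R_1$ and $C_1$, depending only on $d$, such that
\begin{equation}\label{near}
\int_{S\cap\{r\ge R_1\}}\frac{\chi^2}{(\nu+\ell)^2}\le C_1I_f .
\end{equation}
By \eqref{layer}, $q+r^{-2}\le C(\nu+1/\mu)^{-2}$ there. Hence
\begin{equation}\label{ext}
\int_{\{r\ge R_1\}}(q+r^{-2})|\Phi|^2\le C\,Q(\Phi).
\end{equation}

\noindent\textbf{Bounded regions.} We claim that $\int_{B_R}|\Phi|^2\le C_RQ(\Phi)$ for each $R\ge R_1$. Otherwise there are $\Phi_j$ with $\int_{B_R}|\Phi_j|^2=1$ and $Q(\Phi_j)\to0$. Note that every pair satisfies
\begin{equation}\label{garding}
\int|\nabla\Phi|^2+V^2\phi^2+U^2\psi^2\le Q(\Phi)+2\int q|\Phi|^2 .
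\end{equation}
By \eqref{ext} and \eqref{garding}, a subsequence converges weakly in $H^1_\loc$ and strongly in $L^2_\loc$. The limit vanishes for $r\ge R_1$. By \eqref{picone}, the corresponding quotients $\sigma/s$ and $\tau/w$ are constant in $S$. So the limit is zero, a contradiction.

\smallskip
\noindent\textbf{Conclusion.} The claim, \eqref{ext} and \eqref{garding} give the second inequality in \eqref{hardy}. For the first, enlarge $R_0$ so that $R_0\ge R_1$ and $1/\mu\le\eta r$ for $r\ge R_0$. Then $\nu+\ell\le2\eta r$ in $\{\nu\le\eta r,\ r\ge R_0\}$. Combining \eqref{picone}, \eqref{bulk}, \eqref{near} and the claim,
\[
\int_{\R^2}\frac{|\Phi|^2}{\Lambda^2+r^2}\le\Big(\frac1{\alpha'^2}+4C_1\eta^2+\frac{C_{R_0}}{\Lambda^2}\Big)Q(\Phi).
\]
It remains to take $\alpha'\in(\alpha,d)$, then $\eta$ small, then $\Lambda$ large.
\end{proof}

From now on $d\ge d_0$ is fixed. We shall use the localization identity
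\begin{equation}\label{ims}
\sum_iQ(\chi_i\Phi)=Q(\Phi)+\int\sum_i|\nabla\chi_i|^2|\Phi|^2\qquad\text{whenever }\sum_i\chi_i^2=1 .
\end{equation}

\begin{lemma}\label{lem:spectrum}
There is $C_0$ such that $Q(\Phi)\ge-C_0\int\jx^{-2}|\Phi|^2$ for all $\Phi\in C_c^\infty$. Let $\mathcal L$ be the self-adjoint operator on $L^2\cap\D_-$ defined by the closure of $Q$.
\begin{itemize}
\item[($i$)] The negative spectrum of $\mathcal L$ consists of eigenvalues of finite multiplicity, which can accumulate only at $0$. If $e$ is a corresponding eigenfunction, then $\jx^ke$ is in the form domain for every $k$.
\item[($ii$)] The lowest eigenvalue $-\kappa^2$ is negative and simple. It has an eigenfunction $\Phi_0=(\phi_0,\psi_0)$ with $\phi_0>0>\psi_0$, which we normalize by $\phi_0(0)-\psi_0(0)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi$ be supported in $\{0<\theta<\pi/d\}$. There $p_1:=-\pa_\theta U$ and $p_2:=\pa_\theta V$ are positive and solve $-\Delta p_1+V^2p_1=2qp_2$ and $-\Delta p_2+U^2p_2=2qp_1$. By Picone's inequality,
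\[
Q(\Phi)\ge2\int q\Big(\frac{p_2}{p_1}\phi^2+\frac{p_1}{p_2}\psi^2+2\phi\psi\Big)\ge0 .
\]
The same holds in the other sectors bounded by the rays $\theta\in\frac\pi d\Z$. In $B_2$, and within an angle $\pi/4d$ of these rays, \eqref{layer} gives $q\le C\jx^{-2}$, and we can use \eqref{garding}. The lower bound follows from \eqref{ims}, with a partition of unity satisfying $|\nabla\chi_i|\le C\jx^{-1}$.

By \eqref{ims} and \eqref{garding}, bounded sets of the form domain are bounded in $H^1_\loc$. So $\jx^{-2}$ is a form-compact perturbation, and the essential spectrum of $\mathcal L$ lies in $[0,\infty)$.

If $\mathcal Le=\lambda e$ with $\lambda<0$, then $Q(\chi e)=\lambda\|\chi e\|_2^2+\int|\nabla\chi|^2|e|^2$ for bounded radial Lipschitz $\chi$. With $\chi=\min(\jx,R)^k$, the lower bound gives $|\lambda|\|\chi e\|_2^2\le C_k\|\chi e/\jx\|_2^2$, uniformly in $R$. This proves ($i$).

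The lowest eigenvalue is negative by Lemma \ref{lem:unstable}. The map $(\phi,\psi)\mapsto(|\phi|,-|\psi|)$ preserves $\D_-$ and does not increase $Q$. The rest of ($ii$) then follows from the strong maximum principle in the usual way.
\end{proof}

Let $\HH_\pm$ be the completions of $\D_\pm\cap C_c^\infty$ in the norms
\[
\|\Phi\|_+^2:=Q(\Phi),\qquad\|\Phi\|_-^2:=Q(\Phi)+(C_0+1)\|\Phi\|_2^2 ,
\]
and let $\HH:=\HH_+\oplus\HH_-$. Multiplication by a radial function $\chi$ with $|\chi|+\jx|\nabla\chi|\le1$ is uniformly bounded on $\HH$, and hence on the dual $\HH^*$. On $\HH_+$ this follows from \eqref{hardy}. On $\HH_-$ it follows from \eqref{ims}, applied to $\chi/2$ and $(1-\chi^2/4)^{1/2}$.

By \eqref{hardy} and the Sobolev inequality,
\begin{equation}\label{plus}
\|(V\phi,U\psi)\|_2+\|\Phi/\jx\|_2+\|\Phi/\jx\|_4\le C\|\Phi\|_+\qquad\text{in }\HH_+ .
\end{equation}
In $\HH_-$ we apply \eqref{garding} to $\Phi/g$ and use $q\le Cg^2$. Together with the inequality $\|f\|_{L^4}^2\le C\|f\|_{L^2}\|f\|_{H^1}$ on unit squares, this gives
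\begin{equation}\label{minus}
\|(V\phi,U\psi)/g\|_2+\|\Phi/g\|_{H^1}+\|\Phi\|_2+\|\Phi/g^{1/2}\|_4\le C\|\Phi\|_-\qquad\text{in }\HH_- .
\end{equation}

The pair $(U,V)+\Phi$ solves the equations in \eqref{sys} if and only if
\begin{equation}\label{eqPhi}
-\Delta\Phi+\begin{pmatrix}V^2&2q\\2q&U^2\end{pmatrix}\Phi+F(\Phi)=0,
\end{equation}
where $F$ is the gradient of the polynomial
\[
W(\Phi):=U\phi\psi^2+V\phi^2\psi+\tfrac12\phi^2\psi^2 .
\]
We write $F(\Phi)=F_2(\Phi,\Phi)+F_3(\Phi,\Phi,\Phi)$, with $F_2$ and $F_3$ symmetric and multilinear, and we fix
\[
a:=d-3 .
\]

\begin{lemma}\label{lem:multi}
For every positive radial weight $m$, with $C$ independent of $m$,
\begin{align*}
\|mF_2(\Phi_1,\Phi_2)\|_{\HH^*}&\le C\|\jx^a\Phi_1\|_\HH\|m\Phi_2\|_\HH,\\
\|mF_3(\Phi_1,\Phi_2,\Phi_3)\|_{\HH^*}&\le C\|\jx^a\Phi_1\|_\HH\|\jx^a\Phi_2\|_\HH\|m\Phi_3\|_\HH .
\end{align*}
\end{lemma}

\begin{proof}
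The first estimate says that the form $\int\jx^{-a}F_2(\Theta_1,\Theta_2)\cdot\Theta_3$ is bounded on $\HH^3$. We may assume that each $\Theta_i$ lies in $\HH_+$ or in $\HH_-$. The form is invariant under $J$, so it vanishes unless the number of arguments in $\HH_-$ is $0$ or $2$.

Each monomial of the integrand contains a factor $U\psi_i$ or $V\phi_i$. We estimate this factor in $L^2$ and the other two in $L^4$. By \eqref{plus} and \eqref{minus}, the total weight needed is one of $\jx^2$, $g$ and $g^{3/2}\jx$. Each is at most $\jx^a$, since $\frac34(d-1)+1\le d-3$ for $d\ge13$.

For the second estimate we put all four factors in $L^4$. The total weight needed is at most $g^2\le\jx^{2a}$.
\end{proof}

\section{Construction of the solutions}\label{sec:main}

Given $\omega>0$, let $\T:=\R/\frac{2\pi}\omega\Z$. All maps $\Phi(x,t,z)$ in this section are assumed to satisfy
\begin{equation}\label{class}
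\Phi(\cdot,t,z)\in\D,\qquad\Phi(\cdot,t+\pi/\omega,z)=J\Phi(\cdot,t,z).
\end{equation}
This class is preserved by $F$ and by the linear part of \eqref{eqPhi}. So it is enough to test the equation against maps in the class.

Write $\Phi=\Phi_++\Phi_-$, with values in $\D_\pm$. By \eqref{class}, $\Phi_-$ contains only the frequencies $j\omega$ in $t$ with $j$ odd. Let $\A$ be the operator on $\R^2\times\T$ associated with the form $\int_\T Q(\Phi)+\|\pa_t\Phi\|_2^2$. Then \eqref{eqPhi} reads
\begin{equation}\label{evol}
\pa_z^2\Phi=\A\Phi+F(\Phi).
\end{equation}
On the component $\Phi_-$, the operator $\A$ is the direct sum of the operators $\mathcal L+j^2\omega^2$ with $j$ odd. By Lemma \ref{lem:spectrum}, its spectrum below $\omega^2/2$ consists of finitely many eigenvalues of finite multiplicity.

Let $E$ be a space spanned by finitely many pairs $e(x)\cos j\omega t$, $e(x)\sin j\omega t$, where $j$ is odd and $e$ is an eigenfunction of $\mathcal L$ with negative eigenvalue. Let $P$ be the orthogonal projection onto $E$ in $L^2(\R^2\times\T)$. We call $E$ \emph{admissible} if $\A$ is bounded below by a positive constant on the maps $\Phi_-$ orthogonal to $E$. In the next three lemmas $\omega$ and an admissible $E$ are fixed, and constants may depend on them.

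\subsection{Reduction to a finite-dimensional amplitude}

Choose $M>0$ such that $\A+MP$ is bounded below by a positive constant on all maps $\Phi_-$. For $\Lambda\ge1$ define
\[
\rho:=(\Lambda^2+r^2)^{1/2},\qquad m(x,z):=\rho^{a+1}(\rho^2+z^2)^{-1/2}.
\]
Then
\begin{equation}\label{logm}
|\nabla_{x,z}\log m|\le\frac{a+2}\rho=\frac{d-1}\rho .
\end{equation}
Let $I_l:=\T\times[l,l+1]$. For $l_0\in\Z$ we set
\[
[\Phi]_{l_0}^2:=\sum_{l\in\Z}\|m(\cdot,l-l_0)\Phi\|^2_{H^4(I_l;\HH)},\qquad\|\Phi\|_X:=\sup_{l_0}\,[\Phi]_{l_0}.
\]
We define $[G]^*_{l_0}$ and $\|G\|_Y$ in the same way, with $\HH^*$ in place of $\HH$. Let $X$ and $Y$ be the corresponding Banach spaces. Since $m(\cdot,0)=\rho^a$, the Sobolev embedding in the two variables $(t,z)$ gives
\begin{equation}\label{embed}
\|\jx^a\Phi\|_{C^2(\T\times\R;\HH)}\le C\|\Phi\|_X .
\end{equation}

\begin{lemma}\label{lem:linear}
If $\Lambda$ is large, there is a linear operator $\mathcal G:Y\to X$ such that $\Psi=\mathcal GG$ solves $(\A+MP-\pa_z^2)\Psi=G$, and $[\Psi]_{l_0}\le C[G]^*_{l_0}$ for every $l_0$. If $PG=0$, then $P\Psi=0$.
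\end{lemma}

\begin{proof}
Let $\mathcal E$ be the completion of the smooth compactly supported maps satisfying \eqref{class}, in the norm
\[
\|\Theta\|_{\mathcal E}^2:=\int_{\T\times\R}\|\Theta\|_\HH^2+\|\pa_t\Theta\|_2^2+\|\pa_z\Theta\|_2^2 .
\]
The bilinear form $B$ of $\A+MP-\pa_z^2$ is bounded and coercive on $\mathcal E$. We claim that the same is true of $B_m(\Theta,\Theta'):=B(m^{-1}\Theta,m\Theta')$. With $\xi:=\nabla_{x,z}\log m$,
\begin{equation}\label{conj}
B_m(\Theta,\Theta')=B(\Theta,\Theta')-\int|\xi|^2\Theta\cdot\Theta'+\int(\Theta'\cdot\pa_\xi\Theta-\Theta\cdot\pa_\xi\Theta')+\mathcal R(\Theta,\Theta'),
\end{equation}
where $\mathcal R$ is the form of $M(mPm^{-1}-P)$. None of these terms couples the two components $\Theta_\pm$.

By \eqref{logm}, the quotient $m(x,z)/m(0,z)$ and its reciprocal are at most $(1+2r/\Lambda)^{d-1}$. The elements of $E$ decay rapidly. So $\mathcal R$, which involves only $\Theta_-$ and $\Theta'_-$, tends to zero in the $L^2$ operator norm as $\Lambda\to\infty$.

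The first order term in \eqref{conj} is bounded on the $+$ component by \eqref{hardy}, and its $z$-part is clearly bounded on both components. For its $x$-part on the $-$ component, apply $Q\ge-C_0\|\cdot\|_2^2$ to the real and imaginary parts of $e^{\pm i\log m}(\Theta+i\Theta')$ and expand. This bounds it, for each $(t,z)$, by $C(\|\Theta\|_-^2+\|\Theta'\|_-^2)$. Hence $B_m$ is bounded.

When $\Theta=\Theta'$ the first order term vanishes. By \eqref{logm} and Proposition \ref{prop:hardy} with $\alpha=d-\frac12$, for large $\Lambda$ we have
\[
\int|\xi|^2|\Theta_+|^2\le\Big(\frac{d-1}{d-1/2}\Big)^2\int_{\T\times\R}Q(\Theta_+),\qquad\int|\xi|^2|\Theta_-|^2\le\frac{d^2}{\Lambda^2}\int|\Theta_-|^2 .
\]
So $B_m$ is coercive for large $\Lambda$, and the claim is proved.

By the Lax--Milgram theorem, if $mG\in\mathcal E^*$ the equation has a unique solution with $m\Psi\in\mathcal E$, and $\|m\Psi\|_{\mathcal E}\le C\|mG\|_{\mathcal E^*}$. Translating $m$ in $z$ does not change the space $m^{-1}\mathcal E$, because the quotient of two translates is a bounded multiplier. Hence the same solution satisfies this estimate with every translate of $m$, with the same constant.

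The operator commutes with translations in $t$ and $z$. By difference quotients, the estimate also holds for the $(t,z)$-derivatives up to order four. On $I_l$ the weights $m(\cdot,z-l_0)$ and $m(\cdot,l-l_0)$ differ by a uniformly bounded and invertible multiplier. Thus $[\Psi]_{l_0}\le C[G]^*_{l_0}$.

Finally, if $PG=0$, then $P\Psi$ is a bounded solution of $y''=(\A+M)y$ in $E$. Since $\A+M>0$ on $E$, it vanishes.
\end{proof}

We fix such a $\Lambda$. The space $H^4(I_l)$ is an algebra, also for Hilbert-valued functions and bounded multilinear maps. Applying Lemma \ref{lem:multi} on each $I_l$ and summing over $l$, we get for $\|\Phi\|_X,\|\Phi'\|_X\le1$
\begin{equation}\label{tame}
[F(\Phi)-F(\Phi')]^*_{l_0}\le C\big(\|\Phi\|_X+\|\Phi'\|_X\big)[\Phi-\Phi']_{l_0}.
\end{equation}
We also have $c\rho^a\le(1+|l|)\,m(\cdot,l)\le C\rho^{a+1}$. By the rapid decay of the elements of $E$, it follows that $P$ is bounded for each norm $[\,\cdot\,]^*_{l_0}$. For the same reason, a function $c:\R\to E$, regarded as a map of $(x,t,z)$, satisfies
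\begin{equation}\label{cnorm}
[c]_{l_0}^2\le C\sum_{l\in\Z}(1+|l-l_0|)^{-2}\|c\|_{C^4([l,l+1])}^2 .
\end{equation}
For a map $\Phi=(\phi,\psi)$ we write $\gamma_\Phi(t):=(\phi-\psi)(0,t,0)$.

\begin{lemma}\label{lem:reduction}
There is $\eps_0>0$ such that for every $c\in C^4(\R;E)$ with $\|c\|_{C^4(\R)}\le\eps_0$ there is $\Psi[c]\in X$ with
\begin{equation}\label{eqPsi}
P\Psi[c]=0,\qquad(\A-\pa_z^2)\Psi[c]=-(1-P)F(c+\Psi[c]).
\end{equation}
Setting $f[c]:=PF(c+\Psi[c])$, we have
\begin{equation}\label{quad}
\|\Psi[c]\|_X+\|f[c]\|_{C^3(\R)}+\sup_t|\gamma_{\Psi[c]}(t)|\le C\|c\|_{C^4(\R)}^2 .
\end{equation}
If $\|c_k\|_{C^4(\R)}\le\eps_0$ and $c_k\to c$ in $C^4_\loc$, then $f[c_k]\to f[c]$ in $C^3_\loc$ and $\gamma_{\Psi[c_k]}\to\gamma_{\Psi[c]}$ uniformly.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:linear}, \eqref{tame} and \eqref{cnorm}, the map $\Psi\mapsto-\mathcal G(1-P)F(c+\Psi)$ is a contraction of a small ball of $X$. Its fixed point satisfies \eqref{eqPsi} and the first two bounds in \eqref{quad}. By \eqref{tame} again, $[\Psi[c]-\Psi[c']]_{l_0}\le C[c-c']_{l_0}$. By \eqref{cnorm} and dominated convergence, $[c_k-c]_{l_0}\to0$ for each $l_0$. This gives the convergence of $f[c_k]$.

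For the values at $x=0$, regard \eqref{eqPsi} as an equation for $\Delta_x\Psi$ in the disc $B_2$. By \eqref{embed} and the embeddings $\HH\subset H^1(B_2)\subset L^6(B_2)$, all the other terms are continuous in $(t,z)$ with values in $L^2(B_2)$, and have norm at most $C\|c\|_{C^4}^2$. The interior $H^2$ estimate and the embedding $H^2(B_1)\subset C^0$ give the last bound in \eqref{quad}. Applied to differences, they give $|\gamma_{\Psi[c]}-\gamma_{\Psi[c']}|\le C[c-c']_0$.
\end{proof}

Thus $\Phi=c+\Psi[c]$ solves \eqref{evol} for those $z$ at which
\begin{equation}\label{reduced}
c''=\A c+f[c].
\end{equation}
Before solving this nonlocal equation, we check that it produces solutions of the required kind.

\begin{lemma}\label{lem:positive}
If $\Phi\in X$ solves \eqref{evol} and $\eps:=\|\Phi\|_X\le1$, then $|\Phi|\le C\eps\jx^{-d/4}$, and $(u,v):=(U,V)+\Phi$ is a smooth positive solution of \eqref{sys}.
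\end{lemma}

\begin{proof}
We have $\Delta\phi=v^2\phi+2q\psi+U\psi^2$, and similarly for $\psi$. Fix $(t,z)$. By Kato's inequality, $p:=|\phi|+|\psi|$ satisfies
\[
-\Delta_xp\le\Gamma:=2qp+s|\Phi|^2+2|\pa_t^2\Phi+\pa_z^2\Phi| .
\]
Fix $x_0\in\R^2$, and write $R=\langle x_0\rangle$ and $g=g(x_0)$. In $B_1(x_0)$, the estimates \eqref{embed}, \eqref{plus} and \eqref{minus} give
\[
\|\Phi\|_{L^2}+\|\pa_t^2\Phi\|_{L^2}+\|\pa_z^2\Phi\|_{L^2}\le C\eps R^{1-a},\qquad\|\Phi\|_{L^4}\le C\eps g^{1/2}R^{-a}.
\]
Since $q\le Cg^2$, $s\le CR^d$ and $R^2\le g$, it follows that $\|\Gamma\|_{L^2}\le C\eps g^2R^{1-a}$. The mean value inequality on the disc of radius $1/g$ yields
\[
p(x_0)\le C\big(g\|p\|_{L^2}+g^{-1}\|\Gamma\|_{L^2}\big)\le C\eps gR^{1-a}=C\eps R^{(7-d)/2}\le C\eps R^{-d/4},
\]
because $d\ge14$. In particular $(u,v)$ is locally bounded, hence smooth.

Since $\Delta u=v^2u$, the function $u^-$ is subharmonic in $\R^4$, and $u^-\le|\phi|\le C\jx^{-d/4}$. The maximum principle holds for bounded subharmonic functions in $B_R\times\R^2$. Letting $R\to\infty$, we obtain $u\ge0$. Then $u>0$ by the strong maximum principle. The same argument applies to $v$.
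\end{proof}

\subsection{Solution of the reduced equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\omega>0$ so small that $(2n-1)\omega<\kappa$ and the numbers $e^{2i\omega t_1},\dots,e^{2i\omega t_n}$ are distinct. Avoiding countably many values of $\omega$, we may also assume that $-j^2\omega^2$ is not an eigenvalue of $\mathcal L$ for any odd $j$. Let $E$ be the negative spectral subspace of $\A$. It is admissible, and $\A=-K^2$ on $E$ for a positive definite operator $K$.

The space $E$ contains $\Phi_0(x)\cos j\omega t$ and $\Phi_0(x)\sin j\omega t$ for $j=1,3,\dots,2n-1$. Define
\[
\mathcal T\Phi:=(\gamma_\Phi(t_1),\dots,\gamma_\Phi(t_n)).
\]
By the Vandermonde determinant, $\mathcal T$ maps $E$ onto $\R^n$. Let $\mathcal I:\R^n\to E$ be a linear right inverse. For $b=0$ we take $(u,v)=(U,V)$. For small $b\ne0$, put $\eps:=2\|K\mathcal I\|\,|b|$.

\smallskip
\noindent\textbf{A truncated problem.} For $y:\R\to E$ let $\mathsf e(y):=|y'|^2+|Ky|^2$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $[0,2]$ and $\chi=0$ on $[4,\infty)$. Consider the initial value problem
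\begin{equation}\label{ivp}
y''+K^2y=\chi(\mathsf e(y))\,\tilde f,\qquad y(0)=y_0,\quad y'(0)=0,
\end{equation}
with $|Ky_0|\le1$ and $\|\tilde f\|_{C^3(\R)}\le1$. Since $\mathsf e(y)'=2\chi(\mathsf e(y))\,y'\cdot\tilde f$, the solution is global and $\mathsf e(y)\le4$. Differentiating the equation, we get $\|y\|_{C^5(\R)}\le C_2$, with $C_2$ depending only on $K$ and $\chi$.

Let $\mathcal K:=\{c:\ \|c\|_{C^4(\R)}\le C_2\eps\}$, a closed convex subset of $C^4_\loc(\R;E)$. For $c\in\mathcal K$, let $y$ solve \eqref{ivp} with
\[
\tilde f=\eps^{-1}f[c],\qquad y_0=\eps^{-1}\mathcal I\big(b-\mathcal T\Psi[c]\big).
\]
By \eqref{quad}, these data satisfy the required bounds when $\eps$ is small. The map $c\mapsto\eps y$ sends $\mathcal K$ into itself. It is continuous by Lemma \ref{lem:reduction}, and its image is relatively compact by the $C^5$ bound. By the Schauder--Tychonoff theorem it has a fixed point $c$. The map $\Phi:=c+\Psi[c]$ satisfies $\mathcal T\Phi=b$ and $\|\Phi\|_X\le C\eps$.

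\smallskip
\noindent\textbf{Removal of the truncation.} Let $I$ be the largest interval containing $0$ on which $\mathsf e(c)<2\eps^2$. On $I$ equation \eqref{reduced} holds, hence so does \eqref{evol}. Define
\[
\mathfrak H(z):=\int_{\R^2\times\T}\Big(|\pa_z\Phi|^2-|\pa_t\Phi|^2-2W(\Phi)\Big)-\int_\T Q(\Phi).
\]
By \eqref{embed} and Lemma \ref{lem:multi}, $\mathfrak H$ is finite and differentiable. Testing \eqref{evol} with $\pa_z\Phi$ shows that it is constant on $I$. On the other hand $\|\Psi[c]\|_X\le C\eps^2$ and $\A=-K^2$ on $E$, so
\[
|\mathfrak H(z)-\mathsf e(c)(z)|\le C\eps^3\qquad\text{for all }z\in\R .
\]
Since $\mathsf e(c)(0)\le\eps^2$, we conclude that $\mathsf e(c)\le\eps^2+2C\eps^3<\frac32\eps^2$ on $I$, for small $\eps$. Therefore $I=\R$, and $\Phi$ solves \eqref{evol} everywhere.

By Lemma \ref{lem:positive}, $(u,v)=(U,V)+\Phi$ is a solution of \eqref{sys} satisfying \eqref{asympt}. As $U(0)=V(0)$, the identity $\mathcal T\Phi=b$ says that $(u-v)(0,t_i,0)=b_i$.
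\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{asympt}, the solutions of Theorem \ref{thm:main} have the same blow-down as $(U,V)$, and hence growth rate $d$. They are solutions in $\R^N$ for every $N\ge4$.

Suppose that countably many $k$-parameter families exhaust them, up to the invariances of the system. These invariances form a finite-dimensional Lie group. After increasing $k$, we may therefore assume that the families contain all these solutions. Take $n>k$. The values of $u-v$ at $n$ fixed points, along countably many $k$-parameter families, form a null set in $\R^n$. By Theorem \ref{thm:main} they fill a ball, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
For $\omega$ close to $\kappa$, let $E$ be spanned by $e_\omega:=\Phi_0\cos\omega t$ and $\Phi_0\sin\omega t$. Since $-\kappa^2$ is simple and isolated, and $9\omega^2>\kappa^2$, the space $E$ is admissible uniformly in $\omega$.

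After the change of variable $t\mapsto\omega t$, the spaces and the projection $P$ do not depend on $\omega$. The form $B_m$ depends continuously on $\omega$, in the norm of bounded forms on $\mathcal E$. So the constants above are uniform, and $\mathcal G$ and $\Psi[c]$ are continuous in $\omega$.

Take the constant function $c=\eps e_\omega$. The contraction in Lemma \ref{lem:reduction} preserves the maps which are independent of $z$ and even in $t$. Hence $f[c]=\vartheta(\eps,\omega)e_\omega$, where $\vartheta$ is continuous in $\omega$ and $|\vartheta|\le C\eps^2$. Equation \eqref{reduced} becomes
\[
(\omega^2-\kappa^2)\eps+\vartheta(\eps,\omega)=0 .
\]
By the intermediate value theorem it has a root $\omega_\eps=\kappa+O(\eps)$. Lemma \ref{lem:positive} and \eqref{quad} then give a solution with the stated properties.

For small $\eps$ its least period in $t$ is $2\pi/\omega_\eps$, because $P\Phi=\eps e_{\omega_\eps}\ne0$. So the solution determines $\omega_\eps$, and then $\eps$.
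\end{proof}

\begin{thebibliography}{99}

\bibitem{BLWZ} H.~Berestycki, T.-C.~Lin, J.~Wei and C.~Zhao, \emph{On phase-separation models: asymptotics and qualitative properties}, Arch. Ration. Mech. Anal. 208 (2013), 163--200.

\bibitem{BTWW} H.~Berestycki, S.~Terracini, K.~Wang and J.~Wei, \emph{On entire solutions of an elliptic system modeling phase separations}, Adv. Math. 243 (2013), 102--126.

\bibitem{BO} H.~Brezis and L.~Oswald, \emph{Remarks on sublinear elliptic equations}, Nonlinear Anal. 10 (1986), 55--64.

\bibitem{CTV} M.~Conti, S.~Terracini and G.~Verzini, \emph{Asymptotic estimates for the spatial segregation of competitive systems}, Adv. Math. 195 (2005), 524--560.

\bibitem{Da} E.~N.~Dancer, \emph{New solutions of equations on $\R^n$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 30 (2001), 535--563.

\bibitem{FS} A.~Farina and N.~Soave, \emph{Monotonicity and 1-dimensional symmetry for solutions of an elliptic system arising in Bose--Einstein condensation}, Arch. Ration. Mech. Anal. 213 (2014), 287--326.

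\bibitem{Ka} B.~Kawohl, \emph{Rearrangements and convexity of level sets in PDE}, Lecture Notes in Math. 1150, Springer, 1985.

\bibitem{Ke} J.~B.~Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. 10 (1957), 503--510.

\bibitem{Ki} K.~Kirchg\"assner, \emph{Wave-solutions of reversible systems and applications}, J. Differential Equations 45 (1982), 113--127.

\bibitem{Mi} A.~Mielke, \emph{Hamiltonian and Lagrangian flows on center manifolds}, Lecture Notes in Math. 1489, Springer, 1991.

\bibitem{NTTV} B.~Noris, H.~Tavares, S.~Terracini and G.~Verzini, \emph{Uniform H\"older bounds for nonlinear Schr\"odinger systems with strong competition}, Comm. Pure Appl. Math. 63 (2010), 267--302.

\bibitem{PV} P.~Pol\'a\v{c}ik and D.~Valdebenito, \emph{Existence of quasiperiodic solutions of elliptic equations on $\R^{N+1}$ via center manifold and KAM theorems}, J. Differential Equations 262 (2017), 6109--6164.

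\bibitem{ST} N.~Soave and S.~Terracini, \emph{Liouville theorems and 1-dimensional symmetry for solutions of an elliptic system modelling phase separation}, Adv. Math. 279 (2015), 29--66.

\bibitem{SZ1} N.~Soave and A.~Zilio, \emph{Uniform bounds for strongly competing systems: the optimal Lipschitz case}, Arch. Ration. Mech. Anal. 218 (2015), 647--697.

\bibitem{SZ2} N.~Soave and A.~Zilio, \emph{Multidimensional entire solutions for an elliptic system modelling phase separation}, Anal. PDE 9 (2016), 1019--1041.

\bibitem{SZ3} N.~Soave and A.~Zilio, \emph{On phase separation in systems of coupled elliptic equations: asymptotic analysis and geometric aspects}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 625--654.

\bibitem{Wa1} K.~Wang, \emph{On the De Giorgi type conjecture for an elliptic system modeling phase separation}, Comm. Partial Differential Equations 39 (2014), 696--739.

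\bibitem{Wa2} K.~Wang, \emph{Harmonic approximation and improvement of flatness in a singular perturbation problem}, Manuscripta Math. 146 (2015), 281--298.

\end{thebibliography}

\end{document}
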